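\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Oe}{O_{\vare}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\polylog}{\,\mathrm{polylog}\,}

\title{Colored Range Searching Without Paying for Duplicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of reporting, or approximately counting, the $k$ distinct colors in a query box. Near-linear space together with $O(\polylog n+k)$ reporting time has so far been achieved in at most three dimensions. We achieve it in four dimensions on the word-RAM, with $O(n\polylog n)$ space. This also covers colored point enclosure and colored intersection searching for rectangles in the plane. In every fixed dimension we obtain the same query time with $n^{1+o(1)}$ space. For $(1+\vare)$-approximate counting we match the optimal $O(\log\log U)$ time of an emptiness query in the plane. In higher dimensions we come within a factor $O((\log\log n)^2)$ of the best published emptiness bounds. The main tool is a way to compute a union of overlapping sets that verifies all of the duplicates with one checksum.
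\end{abstract}

\section{Introduction}

A set $S$ of $n$ points in $\IR^d$ is given, and every point carries a {\em color}. A query is an axis-parallel box $q$, and $k$ denotes the number of distinct colors in $S\cap q$. The {\em colored reporting problem} asks for these $k$ colors. The {\em approximate colored counting problem} asks for a number in $[(1-\vare)k,(1+\vare)k]$, for a fixed $\vare\in(0,1)$.

For example, let every hotel offer be valid for an interval of dates and an interval of party sizes, and color it by its hotel. The question ``which hotels have an offer for six guests on May 3?'' asks for the colors of the rectangles containing a point. It is a colored query in $\IR^4$.

Throughout, $d$ is a constant and logarithms are binary. We work on a word-RAM whose words have $\Omega(\log n)$ bits and can hold a coordinate. We write
\[
\lambda=\log n/\log\log n .
\]

\subsection{Previous work and background}

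\paragraph{Colored reporting.}
The subject was started by Janardan and Lopez~\cite{jl93} and by Gupta, Janardan and Smid~\cite{gjs95}; see the survey~\cite{gjrs18}. A central goal has been a query time of $O(\polylog n+k)$ with near-linear space. This is well understood for $d\le 3$. Chan and Nekrich~\cite{cn20} answer three-dimensional queries in $O(\lambda+k)$ time. Chan, He and Nekrich~\cite{chn20} obtain $O(k\,\mathrm{polyloglog}\,n)$ expected time on a grid.

For $d\ge4$, to the best of our knowledge, one has had to give up one of the two requirements. With $O(n^{1+\delta})$ space, for a constant $\delta>0$, the query time is $O(\log n+k)$~\cite{gjs97}. With $O(n\polylog n)$ space, range trees on top of the three-dimensional structures spend about $\lambda^{d-3}$ time on {\em each} color. Glazenburg and Staals~\cite{gs26} study the related goal of reporting colors together with their frequencies in strictly output-sensitive time.

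\paragraph{Approximate counting.}
Exact colored counting is expensive already in the plane~\cite{krsv08}. Aronov and Har-Peled~\cite{ah08} reduced uncolored approximate counting to emptiness queries on random samples. Rahul~\cite{r17} sampled colors instead, and reduced approximate colored counting to colored reporting. He obtained $\Oe(\log n)$ query time for rectangles in the plane, with $O(n\log n)$ space on a pointer machine. These reductions inspect $\Omega(\log n)$ samples or sampled colors, one after another.

\paragraph{Emptiness.}
Both problems are at least as hard as deciding whether $S\cap q$ is empty. With $O(n\polylog n)$ space and coordinates in $\{0,\dots,U-1\}$, emptiness takes $O(\log\log U)$ time for $d\le3$~\cite{clp11}. For $d\ge4$ the best published bound is $O(\lambda^{d-3})$~\cite{n21}. For this amount of space and logarithmic word size, $\Omega(\log\log n)$ time is needed in the plane~\cite{pt06,clp11}, and $\Omega(\lambda)$ time is needed in four dimensions~\cite{p11}.

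\subsection{Motivation}

\paragraph{The cost of duplicates.}
A range tree splits a query into $T$ canonical pieces. The pieces have no point in common, but they may all contain the same colors. Thus $k$ colors can arrive as $Tk$ list entries. For $d\le3$ one can arrange $T=O(1)$. For $d=4$, range trees of size $O(n\polylog n)$ give $T=\Omega(\lambda)$.

Packing short hash values into words is a known way to combine sets quickly, due to Bille, Pagh and Pagh~\cite{bpp07}. It does not by itself remove the factor $T$. Two equal hash values may hide two different colors, so every occurrence of an output element is checked, and there are up to $Tk$ occurrences.

\paragraph{Matching emptiness.}
Rahul~\cite{r17} put forward the cost of emptiness as the target for approximate colored counting. On the word-RAM, inspecting $\log n$ samples separately misses this target by a wide margin.

\subsection{Our results and techniques}

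\subsubsection{Specific problems}

Table~\ref{table:results} lists the bounds.

\paragraph{Reporting in $\IR^4$.}
With $O(n\polylog n)$ space we report the colors in $O(\log n\log\log n+k)$ expected time, and in $O(\polylog n+k)$ worst-case time. The additive term of the expected bound is within a factor $O((\log\log n)^2)$ of optimal. The same bounds hold for colored rectangles in the plane, under point enclosure, intersection and containment queries.

\paragraph{Reporting in $\IR^d$.}
The same query time is possible in every fixed dimension with $n^{1+o(1)}$ space. With $O(n\polylog n)$ space, the time per color drops from $\lambda^{d-3}$ to $\lambda^{d-4}$. We do not obtain constant time per color with $O(n\polylog n)$ space for $d\ge5$.

\paragraph{Approximate counting.}
We obtain $\Oe(\log\log U)$ time in the plane and $\Oe(\log\log U+\lambda^{d-3}(\log\log n)^2)$ time for $d\ge3$. The notation $\Oe(\cdot)$ hides factors polynomial in $1/\vare$.

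\medskip\noindent
The polylogarithmic factors in our space bounds are larger than those of the earlier structures, and we have not tried to optimize them.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Problem & $d$ & Space & Previous query time & New query time\\
\hline\hline
Reporting & $4$ & $n\polylog n$ & $\lambda^2+k\lambda$ \ \cite{cn20} & $\log n\log\log n+k$\\
Reporting & $\ge5$ & $n\polylog n$ & $\lambda^{d-2}+k\lambda^{d-3}$ \ \cite{cn20} & $\lambda^{d-3}(\log\log n)^2+k\lambda^{d-4}$\\
Reporting & $\ge5$ & $n^{1+o(1)}$ & $\omega(1)$ per color & $\log n\log\log n+k$\\
\hline
Approx.\ counting & $2$ & $n\polylog n$ & $\log n$ \ \cite{r17} & $\log\log n$\\
Approx.\ counting & $\ge3$ & $n\polylog n$ & $\lambda^{d-3}\log n\log\log n$ \ \cite{r17,cn20} & $\lambda^{d-3}(\log\log n)^2$\\
\hline
\end{tabular}
\caption{Query times for colored boxes, with $\lambda=\log n/\log\log n$ and constant $\vare$. The $O(\cdot)$ is omitted, and the counting bounds assume $U=n^{O(1)}$. Previous bounds for $d\ge4$ add range trees to the cited structures. The new reporting bounds (Theorem~\ref{thm:report}) are expected; they hold in the worst case with a larger polylogarithmic additive term. The new counting bounds (Theorem~\ref{thm:count}) hold in the worst case.}
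\label{table:results}
\end{table}

\subsubsection{A general reduction}

Theorem~\ref{thm:reduction} applies to any colored problem with polynomially many queries. Suppose that every query with few colors can be written as a union of $T$ stored color sets. Then the colors of an arbitrary query can be reported in $O(1+T/\lambda)$ time each. In other words, $O(\lambda)$-fold duplication is free.

\subsubsection{Our techniques}

Each color gets a {\em signature} of $O(\log\log n)$ bits. We merge the packed signatures as in~\cite{bpp07,ah97}, and we record the multiplicity of every signature and one representative color. The new step is the verification. Each color also gets a random {\em weight}, and every stored set knows its total weight, as in the set fingerprints of Wegman and Carter~\cite{wc81}. The weighted sum of the representatives is compared with the sum of these totals. This one comparison checks all the duplicates in $O(T+k)$ time.

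The totals must be precomputed, so we need stored sets that are {\em exactly} the answers to the pieces of a query. We bound their number by the Clarkson--Shor method~\cite{cs89}, applied to a sample of colors. Randomizing over colors, and splitting a large answer along a binary tree of colors, are ideas from earlier work~\cite{r17,chn20,gjrs18}. For counting, we store the outcomes of all the sampling tests of~\cite{ah08} as one bit vector, which can be merged by OR in the manner of Flajolet and Martin~\cite{fm85}.

\paragraph{Paper organization.}
Section~\ref{sec:orthant} builds the exact color sets for orthants. Section~\ref{sec:reduction} proves the general reduction. Sections~\ref{sec:report} and~\ref{sec:count} treat reporting and approximate counting for boxes. Section~\ref{sec:conclusion} lists open problems.

\section{Exact Color Sets for Orthants in 3d}\label{sec:orthant}

For points $p$ and $u$, write $p\le u$ if the inequality holds in every coordinate. For a colored set $P$, let $\col(u)$ be the set of colors of the points $p\in P$ with $p\le u$. This section proves the following.

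\begin{theorem}\label{thm:orthant}
Let $P$ be a multiset of $N$ colored points in $\{0,\dots,V-1\}^3$, and let $K\ge2$. There is a structure of size $O(NK^3)$ that stores $O(NK^2)$ sets of at most $K$ colors each. Given $u$, it reports that $|\col(u)|>K$ if this is the case. Otherwise it returns a pointer to a stored set equal to $\col(u)$. The query time is $O(\log K\cdot\log\log(VN))$. In two dimensions it is $O(\log K+\log\log(VN))$.
\end{theorem}

Number the points $0,\dots,N-1$. Replace each coordinate $x$ of point $r$ by $xN+r$, and each query coordinate $x$ by $xN+N-1$. This does not change the answers, so we may assume that no two points share a coordinate.

\subsection{Counting minimal queries}

Let $R$ be a subset of $P$. Call a nonempty set $\sigma\subseteq R$ {\em tight in $R$} if
\begin{enumerate}
\item every point of $\sigma$ has the largest value in $\sigma$ of at least one coordinate, and
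\item the coordinatewise maximum $m$ of $\sigma$ satisfies $\{p\in R:p\le m\}=\sigma$.
\end{enumerate}
A tight set has at most three points. The next lemma is a form of the familiar linear bound on the complexity of a union of orthants in $\IR^3$.

\begin{lemma}\label{lem:tight}
At most $6|R|$ sets are tight in $R$.
\end{lemma}

\begin{proof}
Insert the points by increasing $z$-coordinate, and project them to the $xy$-plane. Call a pair of inserted points {\em open} if their projections are incomparable, and no other inserted projection is dominated by the maximum of the two.

An open pair is consecutive on the current staircase of minimal projections. A pair can become open only when its later point is inserted, and once it is closed it stays closed. Hence at most $2|R|$ pairs are ever open.

Let $\sigma$ be tight, and let $a$ be its last inserted point. There are $|R|$ singletons, and three other cases.
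\begin{itemize}
\item $\sigma=\{a,b\}$, and $b$ is larger than $a$ in both $x$ and $y$. Then $a$ is the first inserted point, other than $b$, whose projection is dominated by that of $b$. So $b$ determines $\sigma$, and there are at most $|R|$ such sets.
\item $\sigma=\{a,b\}$, with incomparable projections. This pair is open right after $a$ is inserted. There are at most $2|R|$ such sets.
\item $\sigma=\{a,b,c\}$. One of $b,c$ has the largest $x$-coordinate and the other has the largest $y$-coordinate. So $\{b,c\}$ is open until $a$ closes it. The pair determines $a$, and there are at most $2|R|$ such sets.\qedhere
\end{itemize}
\end{proof}

For $j\ge1$, let $M_j$ be the set of minimal elements of $\{u\in\mathbb{Z}^3:|\col(u)|\ge j\}$. A point $u$ has $|\col(u)|\ge j$ if and only if it dominates a point of $M_j$.

\begin{lemma}\label{lem:levels}
Every $m\in M_j$ has $|\col(m)|=j$. Moreover, $\sum_{j=1}^{K+1}|M_j|=O(NK^2)$.
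\end{lemma}

\begin{proof}
Let $m\in M_j$, and decrease its $i$-th coordinate by one. By minimality, a color is lost. At most one point is lost, since coordinates are distinct. So exactly one point $s_i$ is lost, it is the only point of its color dominated by $m$, and $|\col(m)|=j$. The set $\sigma(m)=\{s_1,s_2,s_3\}$ has between one and three points. These have distinct colors, and their coordinatewise maximum is $m$.

Now pick each color independently with probability $\pi=1/(K+1)$, and let $R$ consist of the points whose color is picked. Suppose that the colors of $\sigma(m)$ are picked and the other colors of $\col(m)$ are not. Then $\sigma(m)$ is tight in $R$. For $j\le K+1$ this happens with probability at least $\pi^3(1-\pi)^K\ge\pi^3/e$.

Different points $m$ have different sets $\sigma(m)$, and the sets $M_j$ are pairwise disjoint. By Lemma~\ref{lem:tight},
\[
\frac{\pi^3}{e}\sum_{j=1}^{K+1}|M_j|\le 6\,\mathbf{E}[|R|]=6\pi N.\qedhere
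\]
\end{proof}

\subsection{Data structure}

\paragraph{Structure.}
Store the empty set, and store $\col(m)$ for every $m\in M_1\cup\dots\cup M_K$.

For each $j\le K+1$, partition the $xy$-plane according to the lowest point of $M_j$ whose projection is dominated by $(x,y)$. This orthogonal subdivision has size $O(|M_j|)$. To see this, insert the points by increasing $z$: each one creates a face whose size is $O(1)$ plus a constant times the number of points it removes from the staircase.

We use Chan's point location structure~\cite{c13}. For an orthogonal subdivision on a $W\times W$ grid, it takes linear space and answers queries in $O(\log\log W)$ time. One point location and one comparison find a point $m\in M_j$ with $m\le u$, if there is one. The total size is $O(NK^3)$ by Lemma~\ref{lem:levels}.

\paragraph{Query algorithm.}
By binary search, find the largest $j\le K+1$ for which $u$ dominates some $m\in M_j$. If there is none, return the empty set. If $j=K+1$, report that there are more than $K$ colors. Otherwise $\col(m)\subseteq\col(u)$, and both sets have $j$ elements. So we return $\col(m)$.

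\paragraph{The planar case.}
For each of the $N$ prefixes of $P$ in $x$-order, take the lowest point of every color in the prefix, and keep the $K+1$ lowest of these points. Store their $y$-coordinates in order. For each $j\le K$, store the set of colors of the first $j$ of them. A query is a predecessor search on $x$~\cite{w83} followed by a binary search on $y$. This completes the proof of Theorem~\ref{thm:orthant}.

\section{The Reduction: Signatures and a Checksum}\label{sec:reduction}

A {\em $(T,K)$-list structure} for a set of colored objects stores a family of color sets, each of size at most $K$. Given a query, it does one of two things:
\begin{itemize}
\item it reports {\em overflow}, which is allowed only if the query contains more than $K$ colors; or
\item it returns pointers to at most $T$ stored sets whose union is the set of colors in the query.
\end{itemize}

\begin{theorem}\label{thm:reduction}
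Consider a colored problem with $n$ objects and at most $n^{\alpha}$ queries, where $\alpha$ is a constant. Let $1\le T,K\le\log^{O(1)}n$. Suppose that every subset of the objects has a deterministic $(T,K)$-list structure with query time $Q$ that uses $\beta\ge1$ words per object, including the stored sets.

Then there is a randomized structure of size $O(\beta n\log n)$ that reports the colors of any fixed query in expected time
\begin{equation}\label{eq:time}
O\!\left((Q+T)\Big(1+\frac{k\log n}{K}\Big)+k\Big(1+\frac{T}{\lambda}\Big)\right).
\end{equation}
With probability at least $1-2/n$ over the preprocessing, the structure answers all queries correctly, and it answers each of them within the bound~\eqref{eq:time} plus $O(T^2K\log n)$.
\end{theorem}

\subsection{Union structure}

Number the colors by integers smaller than $n$. Put $B=T^4K^3$ and $b=\lceil(\alpha+2)\log n\rceil+1$. For each color $c$, choose and store
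\[
\text{a {\em signature} } g(c)\in\{0,\dots,B-1\}\qquad\text{and a {\em weight} } \eta(c)\in\{0,\dots,2^b-1\},
\]
all uniformly and independently.

\begin{lemma}\label{lem:union}
A family of sets of at most $K$ colors can be stored in $O(1+|A|)$ words per set $A$, plus one shared table of size $O(n)$, so that the following holds. Given at most $T$ sets of the family with union $X$, an algorithm outputs a set $X'$.
\begin{enumerate}
\item If $g$ is injective on $X$, then $X'=X$ and the time is $O(T+|X|(1+T/\lambda))$.
\item Otherwise the time is larger by $O(T^2K)$. For every fixed $g$, we have $X'=X$ with probability at least $1-2^{-b}$ over $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the given sets be $A_1,\dots,A_t$, with $t\le T$.

{\em Structure.} A {\em record} has four fields: a signature, a count of at most $TK$, a set index of at most $T$, and a position smaller than $K$. It occupies $\rho=O(\log\log n)$ bits. For each set $A$ we store
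\begin{itemize}
\item its colors, in a sorted array;
\item its total weight $\eta(A)=\sum_{c\in A}\eta(c)$; and
\item a packed array with one record for each signature occurring in $A$, sorted by signature.
\end{itemize}
The record of a signature holds the number of colors of $A$ with that signature, and the position of one of them. Its set index is left blank.

{\em Merging.} Start with an empty packed array $Z$. For $i=1,\dots,t$, merge $Z$ with the packed array of $A_i$. A signature that occurs only in $Z$ keeps its record. A signature that occurs only in $A_i$ is copied, with set index $i$. If a signature occurs in both, keep the record of $Z$ and add the two counts. Both arrays always have at most $|X|$ records.

The merge is carried out by table lookup. Let $s=\lfloor\log n/(4\rho)\rfloor=\Omega(\lambda)$. A {\em window} consists of the next $s$ records of an array, or of all its remaining records if there are fewer. The table is indexed by the two windows, their lengths, and $i$. Its entry contains the output of the merge up to the moment when one window is used up, and the number of records consumed on each side. If one array is already finished, the entry copies the other window, filling in the set index where needed.

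The table has $\sqrt n\polylog n$ entries of $O(1)$ words. Each lookup consumes a whole window. So one merge takes $O(1+|X|/s)$ time, and all merges take $O(T+T|X|/\lambda)$ time.

At the end, $Z$ has one record for every signature $\tau\in g(X)$. Its set index and position lead in constant time to a color $r_\tau\in X$ with $g(r_\tau)=\tau$. Its count is
\[
\mu_\tau=|\{(i,c):c\in A_i,\ g(c)=\tau\}|.
\]

{\em Verification.} In $O(T+|X|)$ time, test whether
\begin{equation}\label{eq:check}
\sum_{i=1}^{t}\eta(A_i)\;=\;\sum_{\tau\in g(X)}\mu_\tau\,\eta(r_\tau).
\end{equation}
Both sides have $O(\log n)$ bits. If they are equal, output the colors $r_\tau$. If not, compute $X$ by merging the sorted color arrays one after another. This takes $O(T(1+|X|))=O(T^2K)$ time, because $|X|\le TK$.

{\em Correctness.} If $g$ is injective on $X$, then the colors $r_\tau$ are exactly the colors of $X$, and $\mu_\tau$ is the number of sets $A_i$ that contain $r_\tau$. So~\eqref{eq:check} holds and the output is $X$.

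Otherwise some color $c^*\in X$ is not among the $r_\tau$. The difference of the two sides of~\eqref{eq:check} is a linear form in the weights, and its coefficients do not depend on $\eta$. The coefficient of $\eta(c^*)$ is the number of sets $A_i$ containing $c^*$, which is positive. Once the other weights are fixed, at most one value of $\eta(c^*)$ makes the form vanish. So the test fails, and $X$ is computed directly, with probability at least $1-2^{-b}$.
\end{proof}

\subsection{Overall solution}

\paragraph{Data structure.}
Build a balanced binary tree with the colors at its leaves. For every node $v$, build a $(T,K)$-list structure on the objects whose color lies below $v$. Apply Lemma~\ref{lem:union} to all the stored sets, with the same $g$ and $\eta$. Each object occurs at $O(\log n)$ nodes, so the size is $O(\beta n\log n)$.

\paragraph{Query algorithm.}
Start at the root. At a node $v$, query its list structure. If it overflows, continue at both children. If it does not, call $v$ {\em terminal}, and report the union $X_v$ of the returned sets by Lemma~\ref{lem:union}.

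A leaf cannot overflow. Hence every color lies below exactly one terminal node, and the sets $X_v$ partition the answer. The terminal nodes do not depend on $g$ or $\eta$.

\paragraph{Correctness.}
There are at most $2n^{\alpha+1}$ pairs of a query and a node. By Lemma~\ref{lem:union} and the union bound, all of them are handled correctly except with probability $2n^{\alpha+1}2^{-b}\le1/n$.

\paragraph{Query time analysis.}
The overflowing nodes at one depth have disjoint sets of colors, and each has more than $K$ colors of the answer. So there are at most $k/K$ of them per depth, and the query visits
\[
G=O(1+k\log n/K)
\]
nodes. Call a terminal node $v$ {\em bad} if $g$ is not injective on $X_v$. Apart from the extra cost of the bad nodes, the time is $O(G(Q+T)+k(1+T/\lambda))$, which is~\eqref{eq:time}.

A terminal node is bad with probability at most $(TK)^2/B=1/(T^2K)$, and it then costs an extra $O(T^2K)$ time. So the expected extra cost is $O(G)$.

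For the worst case, note that these events are independent, because the sets $X_v$ are disjoint. Let $Y$ be the number of bad nodes. Then $\mathbf{E}[Y]\le G/(T^2K)$. By the Chernoff bound, $\Pr[Y\ge y]\le2^{-y}$ whenever $y\ge6\,\mathbf{E}[Y]$. Take
\[
y=6G/(T^2K)+(\alpha+1)\log n .
\]
With probability at least $1-1/n$, each of the $n^\alpha$ queries has $Y<y$, and hence extra cost $O(G+T^2K\log n)$. This completes the proof of Theorem~\ref{thm:reduction}.

\begin{remark}\label{rem:vegas}
\normalfont Both good events can be checked by running every query. If the check fails, we draw the random choices again. Thus, in expected polynomial time, we obtain a structure whose query algorithm is deterministic, always correct, and meets the worst-case bound. If only correctness is to be certified, it suffices to redraw $\eta$. This leaves the expected bound~\eqref{eq:time} intact.
\end{remark}

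\section{Colored Orthogonal Range Reporting in $\IR^d$}\label{sec:report}

\begin{theorem}\label{thm:report}
For $n$ colored points in $\IR^d$ and query boxes, there are always-correct word-RAM structures with the following bounds.
\begin{enumerate}
\item[(A)] For $d=4$: size $O(n\polylog n)$ and expected query time $O(\log n\log\log n+k)$.
\item[(B)] For $d\ge4$: the same query time, and size $n\cdot2^{O(\log n/\lambda^{1/(d-3)})}=n^{1+o(1)}$.
\item[(C)] For $d\ge4$: size $O(n\polylog n)$ and expected query time $O(\lambda^{d-3}(\log\log n)^2+k\lambda^{d-4})$.
\end{enumerate}
The expectation is over the preprocessing. The bounds also hold in the worst case if the additive term is replaced by $O(\log^6n)$ in (A) and (B), and by $O(\polylog n)$ in (C).
\end{theorem}

Replace every coordinate by its rank. A query is translated by binary search in $O(\log n)$ time. From now on the points lie in $\{0,\dots,n-1\}^d$, and there are at most $n^{2d}$ queries.

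\subsection{Reduction to orthants}

We use the following standard form of range trees.

\begin{lemma}\label{lem:pieces}
Let $d\ge3$, let $F\ge2$ be a power of two, and put $h=\lceil\log_Fn\rceil$ and $T=8(2h)^{d-3}$. Every multiset $P$ in $\{0,\dots,n-1\}^d$ has a family of canonical subsets with the following properties.
\begin{enumerate}
\item Each point lies in $O(\log^3n\cdot(hF^2)^{d-3})$ of them.
\item For every box $q$, the set $P\cap q$ is a union of at most $T$ sets $P_i\cap o_i$. Here $P_i$ is canonical, and $o_i$ imposes one inequality on each of the first three coordinates.
\item The pairs $(P_i,o_i)$ can be found in $O(T+\log\log n)$ time.
\end{enumerate}
For $d=2$ the same holds with $T=4$, two inequalities, and $O(\log^2n)$ subsets per point.
\end{lemma}

\begin{proof}
Consider the range $[a,a']$ of one of the first three coordinates. If $a=a'$, it is a dyadic interval. Otherwise, split it at the highest bit in which $a$ and $a'$ differ, which can be found in $O(\log\log n)$ time. This writes it as $(I\cap[a,\infty))\cup(I'\cap(-\infty,a'])$, with $I$ and $I'$ dyadic. Each value lies in $O(\log n)$ dyadic intervals.

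For each remaining coordinate, use the complete $F$-ary tree of height $h$. A {\em block} is the range of a group of consecutive children of one node. Every interval is a union of at most $2h$ blocks, and every value lies in at most $hF^2$ blocks.

The canonical subsets are the nonempty intersections of $P$ with products of three dyadic intervals and $d-3$ blocks. Such a product has a name of $O(\log n)$ bits, and a perfect hash table~\cite{fks84} leads from the name to the subset. For $d=2$, use dyadic intervals in both coordinates.
\end{proof}

\subsection{Final structure}

Put $K=T\lceil\log n\rceil^2$. Note that $T$ and $K$ are polylogarithmic for every choice of $F$.

Given a subset of $S$, build the structure of Theorem~\ref{thm:orthant} on each of its canonical subsets, once for each of the eight reflections of the first three axes. To answer a query, find its pieces and query their structures. Report overflow if some piece has more than $K$ colors, and otherwise return the stored sets. This is a $(T,K)$-list structure with
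\[
Q=O\big(T(\log\log n)^2\big)\qquad\text{and}\qquad\beta=F^{2(d-3)}\polylog n .
\]

Apply Theorem~\ref{thm:reduction} and Remark~\ref{rem:vegas}. Since $(Q+T)\log n=O(K)$, the expected query time is
\[
O\big(\log n+T(\log\log n)^2+k(1+T/\lambda)\big).
\]
The worst-case time is larger by $O(T^3\log^3n)$. The size is $nF^{2(d-3)}\polylog n$.

For (C), take $F=\Theta(\log n)$, so that $T=O(\lambda^{d-3})$. For (B), take $F=2^{\lceil\log n/h_0\rceil}$ with $h_0=\lceil\lambda^{1/(d-3)}\rceil$, so that $h\le h_0$ and $T=O(\lambda)$. Part (A) is the case $d=4$ of either choice. This completes the proof of Theorem~\ref{thm:report}.

\begin{remark}
\normalfont Map a rectangle $[x_1,x_2]\times[y_1,y_2]$ to the point $(x_1,x_2,y_1,y_2)$. The rectangles that contain a query point then form a box in $\IR^4$. So do the rectangles that intersect, contain, or lie inside a query rectangle. Hence part (A) applies to the colored versions of all four problems.
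\end{remark}

\section{Approximate Colored Counting in $\IR^d$}\label{sec:count}

\begin{theorem}\label{thm:count}
Let $S$ be a set of $n$ colored points in $\{0,\dots,U-1\}^d$, where $U\ge n$, and let $\vare\in(0,1)$ be fixed. There is a word-RAM structure of size $\Oe(n\polylog n)$ that returns a value in $[(1-\vare)k,(1+\vare)k]$ for every query box. Its worst-case query time is $\Oe(\log\log U)$ for $d=2$, and $\Oe(\log\log U+\lambda^{d-3}(\log\log n)^2)$ for $d\ge3$.
\end{theorem}

We pass to ranks by predecessor search in $O(\log\log U)$ time~\cite{w83}. The idea is to treat each random sample of colors as a new color. There are only polylogarithmically many samples, so Theorem~\ref{thm:orthant} can return all of those that meet an orthant at once.

\subsection{Samples as colors}

Put $\delta=\vare/40$, $L=\lceil\log n\rceil+2$ and $m=\lceil(2d+3)\delta^{-2}\ln n\rceil$. For $1\le i\le L$ and $1\le j\le m$, form a sample $R_{i,j}$ by picking each color independently with probability $2^{-i}$. The samples are independent of each other.

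For a query $q$, let $f_i$ be the fraction of the indices $j$ for which $R_{i,j}$ contains a color present in $q$. Its expectation is
\[
\pi_i=1-(1-2^{-i})^k .
\]
By Hoeffding's inequality, $|f_i-\pi_i|>\delta$ has probability at most $2e^{-2\delta^2m}$. A union bound shows that, with probability at least $1-1/n$,
\begin{equation}\label{eq:good}
|f_i-\pi_i|\le\delta\qquad\text{for all $i$ and all $n^{2d}$ queries.}
\end{equation}
Fix samples with this property.

\subsection{Final structure}

\paragraph{Data structure.}
For each point $p$, and each sample $R_{i,j}$ that contains its color, create a copy of $p$ with the new color $(i,j)$. This gives at most $nmL$ points and at most $K=mL$ new colors.

Apply Lemma~\ref{lem:pieces} to the copies, with $F=\Theta(\log n)$. Then $T=O(1)$ for $d\le3$, and $T=O(\lambda^{d-3})$ for $d\ge4$. Build the structure of Theorem~\ref{thm:orthant} on each canonical subset, for each reflection. No query has more than $K$ new colors.

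Represent every stored set by $L$ bit vectors of length $m$, one for each $i$. Each vector fits in $\Oe(1)$ words. The total size is $\Oe(n\polylog n)$.

\paragraph{Query algorithm.}
Find the stored sets of the at most $T$ pieces of $q$. This takes $\Oe(T(\log\log n)^2)$ time, or $\Oe(\log\log n)$ time in the plane. From then on, any $f_i$ can be computed in $\Oe(T)$ time: take the OR of the $i$-th vectors, and count its ones by table lookup.

If $f_1=0$, return $0$. This is correct, because $k\ge1$ implies $f_1\ge1/2-\delta$.

Otherwise $k\ge1$. Then $f_1\ge3/8$, and $f_L\le k2^{-L}+\delta\le1/4+\delta<3/8$. Run a binary search that maintains a left end with value at least $3/8$ and a right end with value less than $3/8$. After $O(\log\log n)$ steps it finds an index $i$ with $f_{i-1}\ge3/8>f_i$. Return
\[
\hat k=\frac{\ln(1-f_i)}{\ln(1-2^{-i})},
\]
read to within a factor $1\pm\vare/2$ from a table indexed by $i$ and $mf_i$.

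\paragraph{Analysis.}
The function $x\mapsto1-(1-x)^k$ is concave on $[0,1]$ and vanishes at $0$, so $\pi_i\ge\pi_{i-1}/2$. Together with~\eqref{eq:good} and $\delta\le1/40$, this gives
\[
\frac16\le\frac{3/8-\delta}{2}\le\pi_i\le\frac38+\delta\le\frac25 .
\]
We have $k=\ln(1-\pi_i)/\ln(1-2^{-i})$. Also $|\ln(1-\pi_i)|\ge\pi_i\ge1/6$, and both $f_i$ and $\pi_i$ are at most $2/5$. Therefore
\[
\left|\frac{\hat k}{k}-1\right|=\frac{|\ln(1-f_i)-\ln(1-\pi_i)|}{|\ln(1-\pi_i)|}\le\frac{\delta/(3/5)}{1/6}=\frac{\vare}{4}.
\]
After the rounding in the table, the relative error is at most $\vare/4+\vare/2+\vare^2/8<\vare$. This completes the proof of Theorem~\ref{thm:count}.

\section{Conclusion and Future Work}\label{sec:conclusion}

On the word-RAM, a color that occurs in $O(\log n/\log\log n)$ pieces of a query costs no more than a color that occurs once. This gives constant time per color in four dimensions with $O(n\polylog n)$ space, and in every fixed dimension with $n^{1+o(1)}$ space. The following questions remain.
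\begin{enumerate}
\item Is $O(\polylog n+k)$ time possible with $O(n\polylog n)$ space in every fixed dimension? Our merge reads at least one bit per duplicate, so it cannot absorb more duplicates per color than there are bits in a word.
\item Can the additive term for $d=4$ be lowered to the optimal $O(\log n/\log\log n)$, preferably in the worst case?
\item Can approximate colored counting in the plane match emptiness in space as well as in time?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{ah97} S.~Albers and T.~Hagerup. Improved parallel integer sorting without concurrent writing. {\em Information and Computation}, 136, 1997.

\bibitem{ah08} B.~Aronov and S.~Har-Peled. On approximating the depth and related problems. {\em SIAM J. Comput.}, 38, 2008.

\bibitem{bpp07} P.~Bille, A.~Pagh and R.~Pagh. Fast evaluation of union-intersection expressions. In {\em ISAAC}, 2007.

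\bibitem{c13} T.~M. Chan. Persistent predecessor search and orthogonal point location on the word RAM. {\em ACM Trans. Algorithms}, 9, 2013.

\bibitem{chn20} T.~M. Chan, Q.~He and Y.~Nekrich. Further results on colored range searching. In {\em SoCG}, 2020.

\bibitem{clp11} T.~M. Chan, K.~G. Larsen and M.~P\u{a}tra\c{s}cu. Orthogonal range searching on the RAM, revisited. In {\em SoCG}, 2011.

\bibitem{cn20} T.~M. Chan and Y.~Nekrich. Better data structures for colored orthogonal range reporting. In {\em SODA}, 2020.

\bibitem{cs89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. {\em Discrete Comput. Geom.}, 4, 1989.

\bibitem{fm85} P.~Flajolet and G.~N. Martin. Probabilistic counting algorithms for data base applications. {\em J. Comput. Syst. Sci.}, 31, 1985.

\bibitem{fks84} M.~L. Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. {\em J. ACM}, 31, 1984.

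\bibitem{gs26} E.~Glazenburg and F.~Staals. On strictly output sensitive color frequency reporting. arXiv:2603.11898, 2026.

\bibitem{gjrs18} P.~Gupta, R.~Janardan, S.~Rahul and M.~Smid. Computational geometry: generalized (or colored) intersection searching. In {\em Handbook of Data Structures and Applications}, 2nd edition, 2018.

\bibitem{gjs95} P.~Gupta, R.~Janardan and M.~Smid. Further results on generalized intersection searching problems: counting, reporting, and dynamization. {\em J. Algorithms}, 19, 1995.

\bibitem{gjs97} P.~Gupta, R.~Janardan and M.~Smid. A technique for adding range restrictions to generalized searching problems. {\em Inf. Process. Lett.}, 64, 1997.

\bibitem{jl93} R.~Janardan and M.~Lopez. Generalized intersection searching problems. {\em Int. J. Comput. Geom. Appl.}, 3, 1993.

\bibitem{krsv08} H.~Kaplan, N.~Rubin, M.~Sharir and E.~Verbin. Efficient colored orthogonal range counting. {\em SIAM J. Comput.}, 38, 2008.

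\bibitem{n21} Y.~Nekrich. New data structures for orthogonal range reporting and range minima queries. In {\em SODA}, 2021. arXiv:2007.11094.

\bibitem{p11} M.~P\u{a}tra\c{s}cu. Unifying the landscape of cell-probe lower bounds. {\em SIAM J. Comput.}, 40, 2011.

\bibitem{pt06} M.~P\u{a}tra\c{s}cu and M.~Thorup. Time-space trade-offs for predecessor search. In {\em STOC}, 2006.

\bibitem{r17} S.~Rahul. Approximate range counting revisited. In {\em SoCG}, 2017. arXiv:1512.01713.

\bibitem{wc81} M.~N. Wegman and J.~L. Carter. New hash functions and their use in authentication and set equality. {\em J. Comput. Syst. Sci.}, 22, 1981.

\bibitem{w83} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. {\em Inf. Process. Lett.}, 17, 1983.

\end{thebibliography}

\end{document}
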